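\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Stability test of ${\cal R}^{2}$ spacetimes with Sgr A* in the Galactic center}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The asymptotically flat Buchdahl-inspired vacuum of pure $\cR^2$ gravity departs from the Schwarzschild metric through a parameter $\epsilon$, which a fit to the orbit of S2 confines at Sgr A* to $(-0.669,\,0.445)$. In this paper, we show that a much smaller range is compatible with the stability of the central object. We derive the exact surface redshift above which the exterior is radially unstable for every conservative or dissipative interior with positive kinetic energy, and we bound the growth rate. Together with the measured precession of S2, stability requires $|\epsilon|<3.3/(1+z)$ for a surface of redshift $z\geq330$, and the optimal constant tends to $4/\sqrt3$ at large $z$. If Sgr A* has a nonabsorbing thermal surface, published infrared limits then give $|\epsilon|\lesssim2.5\times10^{-8}$. If instead the vacuum solution holds until its Ricci curvature reaches $(10\,{\rm km})^{-2}$, then $|\epsilon|<2\times10^{-12}$. Under these hypotheses the S2 constraint is improved by seven and eleven orders of magnitude, respectively, beyond both the Cassini precision for the Sun and the forecast for pulsar timing at Sgr A*.
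\end{abstract}

\maketitle

\section{INTRODUCTION}

General Relativity (GR) agrees with every precision test performed so far, from radio tracking in the solar system to the timing of binary pulsars \cite{Will}. The Galactic center has carried these tests to a supermassive object. Stars orbiting Sgr A* display the relativistic advance of the pericenter \cite{GRAVITY24}, and the size of its image matches the prediction for a black hole \cite{EHT}.

The search for a quantum theory of gravity nevertheless motivates actions of higher order in the curvature. Among them, pure $\cR^2$ gravity is scale invariant and free of ghosts \cite{Gaume}. Buchdahl reduced its static spherical vacuum equations to one ordinary differential equation \cite{Buchdahl}, and Nguyen completed this program and found an asymptotically flat solution in closed form \cite{Nguyen1,Nguyen2}. This Buchdahl-inspired metric contains a deviation parameter $\epsilon$ and reduces to the Schwarzschild metric at $\epsilon=0$.

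Several observations have been used to measure $\epsilon$. Zhu {\it et al.}\ found that the Cassini experiment limits its value for the Sun at the level of $10^{-5}$ \cite{Zhu}. Since $\epsilon$ is an integration constant, that limit does not apply to other bodies. For Sgr A*, Yan {\it et al.}\ fitted the orbit of the S2 star and obtained
\begin{equation}
-0.6690<\epsilon<0.4452 \label{old}
\end{equation}
at 95\% confidence level \cite{Yan}. A more recent precession measurement \cite{GRAVITY24} shortens this interval by less than a factor of two. A pulsar on an orbit like that of S2, if one is found, is forecast to reach a precision of $10^{-4}$ \cite{Pulsar}.

These tests take the spacetime to be static, so its stability matters. The metric is conformal to the Fisher solution \cite{Fisher,JNW}. That solution is known to be radially unstable when it is continued to its naked singularity \cite{BK,JS,CDL}, although the choice of boundary condition there is debated \cite{BFZ,Bronnikov23}. A real object need not contain the singularity, and two earlier studies come closest to that situation. Barreto {\it et al.}\ placed the Fisher solution outside a reflecting barrier and found a turning-point instability along a one-parameter family of equilibria \cite{Barreto}. Thaalba {\it et al.}\ expanded in the scalar charge of an ultracompact object, noticed a large negative term in the radial potential, and suggested that it may signal an instability unless the charge is finely tuned \cite{Thaalba}.

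In this paper, we determine the exact stability threshold for every charge and every position of the surface. We prove that no interior in a broad class can remove the instability, and we bound its rate. Combined with data on Sgr A*, the threshold gives constraints on $\epsilon$ far tighter than Eq.~\eqref{old}. They rest on a hypothesis that orbital fits do not need, namely how far inward the vacuum solution holds, and we state it with each constraint. All calculations are analytical.

The paper is arranged as follows. Section II presents the metric, its radial perturbations, and our assumptions on the central object. Section III collects the observational input. Section IV derives the threshold and the growth rate, Section V gives the constraints on $\epsilon$, and Section VI concludes. We set $G_{\rm N}=c=1$.

\section{RADIAL PERTURBATIONS OF THE BUCHDAHL-INSPIRED METRIC}

In this section, we write the metric in a coordinate that makes its perturbation equation elementary, and then specify what is assumed about the source.

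\subsection{The asymptotically flat Buchdahl-inspired metric}

The vacuum equation of pure $\cR^2$ gravity is
\begin{equation}
\cR\Big(\cR_{\mu\nu}-\frac14 g_{\mu\nu}\cR\Big)+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\cR=0. \label{fourth}
\end{equation}
Writing $\cR=4\Lambda\Phi$, with a constant $\Lambda\neq0$ and $\Phi>0$, turns it into
\begin{equation}
\cR_{\mu\nu}=\frac{\nabla_\mu\nabla_\nu\Phi}{\Phi}+\Lambda\Phi g_{\mu\nu},\qquad \Box\Phi=0. \label{second}
\end{equation}
The asymptotically flat metric is the limit $\Lambda\to0$ of the static solutions, taken at fixed $\Phi$ \cite{Nguyen2,Zhu}. We take the same limit of the dynamics, that is, we use Eq.~\eqref{second} with $\Lambda=0$. Its solutions have $\cR=0$ and hence also solve Eq.~\eqref{fourth}. The limit is needed because every scalar-flat metric solves Eq.~\eqref{fourth}, which by itself fixes no evolution on that branch. We return to small nonzero $\Lambda$ in Sec.~IV\,C.

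In Refs.~\cite{Zhu,Yan} the solution is given in terms of a length $r_{\rm s}$, the Buchdahl parameter $\tilde k$ (with $\eta=\tilde k$), and a coordinate $y\in(0,1)$. The mass measured by distant orbits and the deviation parameter are
\begin{equation}
M=\frac{(1+\tilde k)r_{\rm s}}{2},\qquad \epsilon=\frac{2\tilde k}{1+\tilde k}.
\end{equation}
We take $M>0$ and $\epsilon<2$, and define
\begin{equation}
\nu=\sqrt{1-\epsilon+\epsilon^2},\qquad \xi=-\ln y .
\end{equation}
Then $\xi$ is the harmonic coordinate of Ref.~\cite{Bronnikov73}, and the solution reads
\begin{align}
ds^2&=-e^{-2\xi/\nu}dt^2+R^2\Big(\frac{d\xi^2}{\sinh^2\xi}+d\Omega^2\Big),\label{metric}\\
R&=\nu M\,\frac{e^{(1-\epsilon)\xi/\nu}}{\sinh\xi},\qquad \Phi=e^{\epsilon\xi/\nu}.
\end{align}
Spatial infinity is at $\xi=0$, and $\xi$ increases inward. For $\epsilon=0$ one has $y^2=1-2M/R$. The redshift of a static emitter is given by
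\begin{equation}
1+z=e^{\xi/\nu}. \label{z}
\end{equation}
By Eq.~\eqref{second}, the timelike eigenvalue of the Ricci tensor is $\cR^t{}_t=-\epsilon\sinh^2\xi/(\nu R)^2$. Its magnitude,
\begin{equation}
K=\frac{|\epsilon|\sinh^4\xi}{\nu^4M^2}\,e^{-2(1-\epsilon)\xi/\nu}, \label{K}
\end{equation}
diverges as $\xi\to\infty$ whenever $\epsilon\neq0$.

For $\epsilon\ne0$ we introduce a distinguished depth $\xi_0>0$ by
\begin{equation}
\sinh\xi_0=\frac{2-\epsilon}{\sqrt3\,|\epsilon|},\qquad \gamma\equiv\tanh\xi_0=\frac{2-\epsilon}{2\nu}. \label{xi0}
\end{equation}

\subsection{Equation of motion of the radial perturbations}

In terms of $\hat g_{\mu\nu}=\Phi g_{\mu\nu}$ and $\varphi=(\sqrt3/2)\ln\Phi$, Eq.~\eqref{second} becomes
\begin{equation}
\hat\cR_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+\Lambda\hat g_{\mu\nu},\qquad \hat\Box\varphi=0 .
\end{equation}
For a time-dependent spherical metric,
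\begin{equation}
d\hat s^2=-\frac{h^2}{N}dt^2+\frac{dr^2}{N}+r^2d\Omega^2,
\end{equation}
these equations are
\begin{align}
\partial_r\ln(h/N)&=r\big(\varphi_r^2+\varphi_t^2/h^2\big),\label{Ea}\\
\partial_r\ln(rh)&=\frac{1-\Lambda r^2}{rN},\label{Eb}\\
N_t&=-2rN\varphi_r\varphi_t,\label{Ec}\\
\partial_t\big(r^2\varphi_t/h\big)&=\partial_r\big(r^2h\varphi_r\big).\label{Ed}
\end{align}
The angular equation follows from the Bianchi identity. At $\Lambda=0$, the background \eqref{metric} corresponds to
\begin{equation}
\begin{aligned}
r&=\nu M\frac{e^{\gamma\xi}}{\sinh\xi}, & N&=\frac{\cosh^2(\xi-\xi_0)}{\cosh^2\xi_0},\\
h&=e^{-\gamma\xi}\sqrt N, & \varphi&=\pm\frac{\xi}{\cosh\xi_0}.
\end{aligned}\label{bg}
\end{equation}
This is the Fisher solution with mass $m=(1-\epsilon/2)M$ and scalar charge $Q=\sqrt3\,\epsilon M/2$, so that $\sinh\xi_0=m/|Q|$. Since $\gamma<1$, the function $r(\xi)$ is strictly decreasing, and $r$ is a good coordinate even where $R$ has a throat.

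Let $\chi(t,r)$ be the perturbation of $\varphi$ at fixed $r$. It is gauge invariant because $\varphi$ and $r$ are both scalars. Equations \eqref{Ec} and \eqref{Eb} give
\begin{equation}
\delta N=-2rN\varphi_r\chi,\qquad
\partial_r\frac{\delta h}{h}=\frac{2(1-\Lambda r^2)}{N}\varphi_r\chi . \label{dN}
\end{equation}
We have set to zero a time-independent term in $\delta N$ that describes a static change of the mass. The background has constant $r^2h\varphi_r$, so Eq.~\eqref{Eb} implies
\begin{equation}
\partial_r(r\varphi_r)=-(1-\Lambda r^2)\varphi_r/N .
\end{equation}
With this relation, Eq.~\eqref{dN} satisfies the linearization of Eq.~\eqref{Ea} identically. Equation \eqref{Ed} then yields the known master equation \cite{BK,BFZ},
\begin{equation}
\frac{r^2}{h}\chi_{tt}=\partial_r\big(r^2h\chi_r\big)+\frac{2(1-\Lambda r^2)r^2h\varphi_r^2}{N}\chi . \label{masterL}
\end{equation}

We now set $\Lambda=0$. From Eq.~\eqref{bg} one finds $r^2h\,\partial_r=-\nu M\partial_\xi$ and $\varphi_\xi^2/N=\sech^2(\xi-\xi_0)$. Multiplying Eq.~\eqref{masterL} by $r^2h$, we obtain
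\begin{equation}
w\,\ddot\chi=\chi''+2\sech^2(\xi-\xi_0)\,\chi,\qquad w=\frac{r^4}{\nu^2M^2}, \label{master}
\end{equation}
where a dot denotes $\partial_t$ and a prime denotes $\partial_\xi$. The right-hand side contains a P\"oschl--Teller well \cite{PT} whose shape does not depend on $\epsilon$. Reducing $|\epsilon|$ moves the well inward without making it shallower, and this is the origin of our constraints. The associated kinetic and potential forms are
\begin{equation}
\begin{aligned}
\cT[\chi]&=\int w\chi^2\,d\xi,\\
\cU[\chi]&=\int\big[\chi'^2-2\sech^2(\xi-\xi_0)\chi^2\big]d\xi .
\end{aligned}\label{forms}
\end{equation}

\subsection{The central object}

We let the vacuum solution hold for $0<\xi<\xi_*$ and call the sphere $\xi=\xi_*$ the surface. It may be a material boundary or the place where new physics takes over. The complete spacetime has $\xi_*=\infty$.

Let $X$ denote $\chi$ together with the variables of the interior, after the constraints have been solved. We assume that the linearized radial dynamics is a well-posed problem of the form
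\begin{equation}
\cT(\ddot X,\cdot)+\cD(\dot X,\cdot)+\cU(X,\cdot)=0. \label{system}
\end{equation}
Here $\cT$, $\cD$ and $\cU$ are time-independent real symmetric bilinear forms, and we write $\cT[X]=\cT(X,X)$. We call the interior {\it admissible} if two conditions hold:

\begin{itemize}
\item[(i)] $\cT$ is positive, $\cD$ is nonnegative, and $\cU\geq-C\cT$ for some constant $C>0$.
\item[(ii)] Smooth functions $\chi$ of compact support in $(0,\xi_*)$, with the interior unperturbed, are allowed initial values and velocities. For them $\cD=0$, and $\cT$ and $\cU$ reduce to Eq.~\eqref{forms}.
\end{itemize}

Condition (i) excludes ghosts, negative friction, and arbitrarily fast instabilities of the interior. It imposes no sign on the potential energy and no energy condition on the matter. Condition (ii) expresses that the exterior is vacuum. Indeed, below the support of $\chi$, Eq.~\eqref{dN} gives $\delta N=0$ and an $r$-independent $\delta h/h$, which is absorbed by redefining $t$.

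With $\cD=0$, Eq.~\eqref{system} is the standard form of radial pulsation problems \cite{SW}. The class also contains the wall $\chi(\xi_*)=0$, the partly absorbing surfaces $\chi'+\alpha\chi+\beta\dot\chi=0$ with $\beta\geq0$ and any real $\alpha$, and all semibounded self-adjoint boundary conditions at the singularity. We call the object {\it stable} if no solution of Eq.~\eqref{system} grows exponentially in the norm $\cT$.

\section{OBSERVATIONAL DATA OF SGR A*}

In this section, we collect the published measurements that we use. We adopt $M=4.3\times10^6M_\odot$ \cite{GRAVITY22}, which corresponds to $6.35\times10^6$ km or $21.2$ s.

\subsection{Orbital precession of S2}

The pericenter advance in the metric \eqref{metric} is $1-2\epsilon/3$ times its Schwarzschild value \cite{Zhu,Yan}. From S2 and three other stars, the GRAVITY Collaboration measured the ratio $f_{\rm SP}=1.135\pm0.110$ \cite{GRAVITY24}. Identifying the two gives
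\begin{equation}
-0.53<\epsilon<0.12 \label{new}
\end{equation}
at 95\% confidence level. For our upper limits we need only
\begin{equation}
\epsilon\leq1, \label{prior}
\end{equation}
or $f_{\rm SP}\geq1/3$, which holds at more than $7\sigma$.

\subsection{Infrared limit on a surface}

A surface that thermalizes the accreted energy would outshine the observed infrared flux of Sgr A*, unless lensing returns almost all of its radiation to it. The data therefore limit the probability that an emitted photon escapes. The limit is usually quoted through $\mu=1-2M/R_*$, for a surface of radius $R_*$ in the Schwarzschild geometry.

The Event Horizon Telescope Collaboration obtained $\mu<10^{-14}$ \cite{EHT}. Carballo-Rubio {\it et al.}\ \cite{CR} required that at most about 1\% of the accreted power be reradiated, for an accretion time of $3.8\times10^8$ yr and a time of order $10M$ between returns to the surface. They found $\mu\lesssim10^{-16}$ for a surface that retains no energy, and $\mu\lesssim10^{-7}$ if a fraction $10^{-5}$ is absorbed at each impact. No limit follows for nearly perfect absorption.

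These limits can be transferred to the metric \eqref{metric} without assuming that $\epsilon$ is small. A ray emitted at an angle $\vartheta$ to the normal has impact parameter $B(\xi_*)\sin\vartheta$, where
\begin{equation}
B(\xi)=\frac{R}{\sqrt{-g_{tt}}}=\nu M\frac{e^{2\gamma\xi}}{\sinh\xi}.
\end{equation}
It escapes if $\sin\vartheta<B(\xi)/B(\xi_*)$ for all $\xi<\xi_*$. Since $\gamma<1$,
\begin{equation}
\frac{B(\xi)}{B(\xi_*)}\geq e^{2(\xi-\xi_*)}\frac{\sinh\xi_*}{\sinh\xi},
\end{equation}
and the right-hand side is the Schwarzschild ratio. The escape cone is thus at least as wide as that of a Schwarzschild surface with
\begin{equation}
\mu=y_*^2,\qquad y_*\equiv e^{-\xi_*}. \label{mu}
\end{equation}
Keeping the same order-of-magnitude time scales, the quoted limits on $\mu$ are therefore upper limits on $y_*^2$.

\section{ANALYSIS OF THE RADIAL STABILITY}

In this section, we take $\epsilon\neq0$. We first reduce the problem to the exterior, and then find the threshold and the growth rate.

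\subsection{Independence of the interior}

Define $\Gamma_*\geq0$ by
\begin{equation}
\Gamma_*^2=\max\Big\{0,\ \sup_\chi\frac{-\cU[\chi]}{\cT[\chi]}\Big\}, \label{Gamma}
\end{equation}
where $\chi$ runs over the nonzero smooth functions of compact support in $(0,\xi_*)$. This number depends only on the vacuum region.

Suppose that $0<\Gamma<\Gamma_*$. We use an energy argument of the kind familiar from plasma stability theory \cite{LMP}. Choose $\chi$ with $\cU[\chi]+\Gamma^2\cT[\chi]=-E_0<0$, and solve Eq.~\eqref{system} with $X(0)=\chi$ and $\dot X(0)=\Gamma\chi$. The function $Y=e^{-\Gamma t}X$ obeys Eq.~\eqref{system} with $\cD$ replaced by $\cD+2\Gamma\cT$ and $\cU$ replaced by $\cU+\Gamma\cD+\Gamma^2\cT$. Hence the quantity
\begin{equation}
E=\cT[\dot Y]+\cU[Y]+\Gamma\cD[Y]+\Gamma^2\cT[Y]
\end{equation}
satisfies
\begin{equation}
\dot E=-2\cD[\dot Y]-4\Gamma\cT[\dot Y]\leq0 .
\end{equation}
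By condition (ii) and $\dot Y(0)=0$, we have $E(0)=-E_0$. By condition (i), $-C\cT[Y]\leq\cU[Y]\leq E\leq-E_0$ at all later times. Therefore
\begin{equation}
\cT[X(t)]\geq\frac{E_0}{C}\,e^{2\Gamma t},\qquad t\geq0 . \label{growth}
\end{equation}
Every admissible interior thus has perturbations growing at any rate below $\Gamma_*$. Absorption at or below the surface cannot lower this rate.

Conversely, suppose that $\Gamma_*=0$. For the wall $\chi(\xi_*)=0$, the form $\cU$ is then nonnegative. The conserved energy bounds $\cT[\dot\chi]$, so no exponential growth occurs.

\subsection{The exact threshold}

If $v$ is a positive solution of
\begin{equation}
v''+2\sech^2(\xi-\xi_0)\,v=k^2v \label{PT}
\end{equation}
on the support of $\chi$, an integration by parts gives
\begin{equation}
\cU[\chi]+k^2\int\chi^2d\xi=\int v^2\big[(\chi/v)'\big]^2d\xi\geq0. \label{Jacobi}
\end{equation}
With $s=\xi-\xi_0$, the solutions for $k=0$ are $\tanh s$ and $1-s\tanh s$. For $0<k<1$ they are
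\begin{equation}
v_\pm=e^{\pm ks}(k\mp\tanh s). \label{vpm}
\end{equation}

Consider first the $k=0$ solution that vanishes at spatial infinity,
\begin{equation}
v_0=\tanh(\xi-\xi_0)\big[\coth\xi_0+\coth(\xi-\xi_0)-\xi\big].
\end{equation}
The bracket is strictly decreasing on each side of $\xi_0$. It vanishes at $\xi=0$, so $v_0>0$ on $(0,\xi_0)$, and $v_0(\xi_0)=1$. Beyond $\xi_0$ the bracket falls from $+\infty$ to $-\infty$. It therefore has exactly one zero $\xi_c>\xi_0$, given by
\begin{equation}
\xi_c=\coth\xi_0+\coth(\xi_c-\xi_0). \label{xic}
\end{equation}
Since $v_0>0$ on $(0,\xi_c)$, Eq.~\eqref{Jacobi} shows that $\Gamma_*=0$ for $\xi_*\leq\xi_c$.

For the opposite case, take $0<a<\xi_0<b\leq\xi_*$ with $b$ finite, and put $T_1=\tanh(\xi_0-a)$ and $T_2=\tanh(b-\xi_0)$. Suppose that some $k$ with $0<k<\min(T_1,T_2)$ satisfies
\begin{equation}
\artanh\frac{k}{T_1}+\artanh\frac{k}{T_2}\leq k(b-a). \label{cond}
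\end{equation}
The left-hand side diverges as $k\to\min(T_1,T_2)$, so equality holds at some $\bar k\geq k$. This equality can be written as
\begin{equation}
e^{2\bar k(b-a)}=\frac{(T_1+\bar k)(T_2+\bar k)}{(T_1-\bar k)(T_2-\bar k)} .
\end{equation}
It is precisely the condition for a nonzero combination $\chi$ of the solutions \eqref{vpm}, with parameter $\bar k$, to vanish at both $a$ and $b$.

Extend this $\chi$ by zero. It can be approximated in $H^1$ by smooth functions supported in $(a,b)$, so it may be used in Eq.~\eqref{Gamma}. Equation \eqref{PT} gives $\cU[\chi]=-\bar k^2\int\chi^2d\xi$, while $\cT[\chi]\leq w(a)\int\chi^2d\xi$ because $w$ is decreasing. Using $r(a)\leq2\nu M/(1-e^{-2a})$, we find
\begin{equation}
\Gamma_*\geq\frac{\nu Mk}{r(a)^2}\geq\frac{k\,(1-e^{-2a})^2}{4\nu M}. \label{lower}
\end{equation}
Condition \eqref{cond} holds for small $k$ whenever $b-a>1/T_1+1/T_2$. If $\xi_*>\xi_c$, this inequality is satisfied for any $b\in(\xi_c,\xi_*)$ and sufficiently small $a$. Hence $\Gamma_*>0$.

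Adding the two hyperbolic cotangents in Eq.~\eqref{xic}, and using Sec.~IV\,A, we arrive at our main result.

\medskip
\noindent{\it A Buchdahl-inspired exterior with $\epsilon\neq0$ can be stable, for some admissible interior, if and only if $\xi_*\leq\xi_c$. Equivalently, $\xi_*$ must be finite and}
\begin{equation}
\boxed{\ \xi_*\sinh\xi_0\,\sinh(\xi_*-\xi_0)\leq\sinh\xi_*\ } \label{main}
\end{equation}
{\it with $\xi_0$ given by Eq.~\eqref{xi0}. Otherwise $\Gamma_*>0$, and for every admissible interior there are perturbations growing at any rate below $\Gamma_*$.}
\medskip

The criterion cannot be strengthened by radial stability alone without more information about the interior. Equation \eqref{PT} at $k=0$ is also the Jacobi equation of the catenoid, and Eq.~\eqref{xic} is Lindel\"of's conjugate-point condition for that surface \cite{Lindelof}. A wall around an empty cavity has $N(\xi_*)=1$, that is, $\xi_*=2\xi_0$. On this line Eq.~\eqref{main} reduces to $\xi_0\tanh\xi_0\leq1$, which corresponds to the turning point of Ref.~\cite{Barreto}. The constraints below come from the opposite regime, $\xi_*\simeq\xi_0\gg1$.

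\subsection{The growth rate}

Let $d=\xi_*-\xi_0$ be positive and finite. For $k=\tanh d$, the solution $v_+$ is positive throughout $\xi<\xi_*$. Equation \eqref{Jacobi} and $w\geq w(\xi_*)$ then give the upper bound
\begin{equation}
\Gamma_*\leq\frac{\nu M\tanh d}{r(\xi_*)^2}. \label{upper}
\end{equation}
Now let $\epsilon\to0$ at fixed $d$. Since $1-\gamma<2e^{-2\xi_0}$, we have $r(\xi_*)\to2M$. With $a=\xi_0/2$ and $b=\xi_*$, every fixed $k<\tanh d$ eventually satisfies Eq.~\eqref{cond}. The bounds \eqref{lower} and \eqref{upper} therefore coincide in the limit, and
\begin{equation}
\lim_{\epsilon\to0}\Gamma_*=\frac{\tanh d}{4M}. \label{limit}
\end{equation}
The instability does not become slow as the deviation becomes small. For a surface well below $\xi_0$, its rate approaches the Schwarzschild surface gravity.

We also need a bound that is uniform over $-0.67\leq\epsilon\leq0.45$, a range containing both \eqref{old} and \eqref{new}. There $\xi_0>1.43$ and $\nu<1.456$. Choose $a=\xi_0-0.6$, $b=\xi_0+4$ and $k=1/2$. The two sides of Eq.~\eqref{cond} are then $2.22$ and $2.3$, and Eq.~\eqref{lower} gives
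\begin{equation}
\Gamma_*^{-1}<18M\qquad\text{for}\quad \xi_*\geq\xi_0+4 . \label{time}
\end{equation}
For Sgr A* this is less than seven minutes.

The instability is not an artifact of setting $\Lambda=0$. As $\Lambda\to0$, the static solutions with fixed data at one radius, and with them the coefficients of Eq.~\eqref{masterL}, converge uniformly on compact intervals. Our trial functions have compact support. The strict inequality $\cU[\chi]+\Gamma^2\cT[\chi]<0$, and hence Eq.~\eqref{growth}, therefore persists for all sufficiently small $|\Lambda|M^2$.

\section{RESULTS}

We now convert Eq.~\eqref{main} into constraints on $\epsilon$. Table~\ref{thr} lists the largest redshift $z_c$ of a stable surface for a few values of $\epsilon$. At the two ends of the interval \eqref{old}, stability already fails at $z\simeq4.5$ and $z\simeq16$.

\begin{table}[b]
\caption{\label{thr}Position of the well, critical depth, and critical redshift, from Eqs.~\eqref{xi0}, \eqref{xic} and \eqref{z}.}
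\begin{ruledtabular}
\begin{tabular}{cccc}
$\epsilon$ & $\xi_0$ & $\xi_c$ & $1+z_c$\\
\colrule
$-0.669$ & 1.572 & 2.479 & 5.5\\
$0.445$ & 1.451 & 2.438 & 16.6\\
$0.12$ & 2.898 & 3.353 & 34.7\\
$0.01$ & 5.437 & 5.655 & 294\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a deep surface, Eq.~\eqref{main} has two branches of solutions. One has small $|\epsilon|$. The other has $\xi_0\lesssim1/\xi_*$, so that $\epsilon$ is close to 2 and the precession is retrograde. The role of the S2 data is to remove this second branch.

Assume then that $\epsilon\leq1$, that $\xi_*\geq5$, and that the object is stable. With $y_0=e^{-\xi_0}$, Eq.~\eqref{main} reads
\begin{equation}
\xi_*(1-y_0^2)\Big(1-\frac{y_*^2}{y_0^2}\Big)\leq2(1-y_*^2). \label{yform}
\end{equation}
Equation \eqref{xi0} gives $y_0^2\leq1/3$. Hence $1-y_*^2/y_0^2\leq3/5$, or $y_0^2\leq5y_*^2/2$. Inserting this back into the factor $1-y_0^2$ gives $1-y_*^2/y_0^2\leq(2+4y_*^2)/\xi_*$, and so
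\begin{equation}
y_0\leq\frac{y_*(1+y_*^2)}{\sqrt{1-2/\xi_*}}<1.3\,y_* .
\end{equation}
Next, Eq.~\eqref{xi0} implies $\sqrt3|\epsilon|\sinh\xi_0\leq2+|\epsilon|$, which gives
\begin{equation}
|\epsilon|\leq\frac{4y_0}{\sqrt3(1-y_0^2)-2y_0}\leq\frac{4y_0}{\sqrt3\,(1-\sqrt3y_0)} .
\end{equation}
Combining the last two inequalities, with $y_*\leq e^{-5}$, we obtain
\begin{equation}
|\epsilon|\leq\frac{4}{\sqrt3}\,\frac{y_*(1+3y_*)}{\sqrt{1-2/\xi_*}}<3.05\,y_* . \label{eps}
\end{equation}
In particular,
\begin{equation}
|\epsilon|<0.0206,\qquad |\epsilon|\,\xi_*<0.103,\qquad \nu>0.9897, \label{aux}
\end{equation}
where we used $\nu\geq1-|\epsilon|/2$.

To express this through the surface redshift, note that $\nu\geq\sqrt3/2$ for all $\epsilon$, so $z\geq330$ guarantees $\xi_*\geq5$. By Eqs.~\eqref{z} and \eqref{aux}, $y_*(1+z)=e^{\xi_*(1/\nu-1)}<e^{0.053}$. Therefore
\begin{equation}
|\epsilon|<\frac{3.3}{1+z}\qquad\text{for}\quad z\geq330 . \label{zbound}
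\end{equation}

To express it through the curvature, suppose that the vacuum solution holds at least down to a sphere on which $K=\ell^{-2}$, with $\ell\leq10^{-4}M$. The depth $\xi$ of this sphere is at most $\xi_c$, so Eq.~\eqref{main} holds with $\xi$ in place of $\xi_*$. Since $\epsilon\leq1$, $|\epsilon|\leq\nu^2$ and $\nu^2\geq3/4$, Eq.~\eqref{K} gives $K\leq e^{4\xi}/(12M^2)$, and hence $\xi\geq5$. We may thus use Eqs.~\eqref{eps} and \eqref{aux}. Together with $(1-\epsilon)/\nu\geq1-|\epsilon|$, they yield
\begin{equation}
|\epsilon|KM^2\leq\frac{\epsilon^2e^{2\xi}}{16\nu^4}\,e^{2|\epsilon|\xi}
<\frac{3.05^2\,e^{0.206}}{16\,(0.9897)^4}<\frac34 ,
\end{equation}
that is,
\begin{equation}
|\epsilon|<\frac34\,\frac{\ell^2}{M^2}\qquad\text{for}\quad \ell\leq10^{-4}M . \label{lbound}
\end{equation}

The powers of $1+z$ and $\ell$ in these bounds are optimal. As $\epsilon\to0$, Eq.~\eqref{xic} gives $\xi_c-\xi_0\to0$, and $y_0\simeq\sqrt3|\epsilon|/4$. At the threshold, the constants $3.3$ and $3/4$ are therefore replaced in this limit by $4/\sqrt3$ and $1/3$.

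\begin{table*}
\caption{\label{res}Constraints on $\epsilon$. The last five rows assume radial stability, an admissible interior, and the stated hypothesis. They are not statistical intervals, and the thermal-surface rows inherit the order-of-magnitude character of the limits on $\mu$.}
\begin{ruledtabular}
\begin{tabular}{llc}
Method & Data or hypothesis & Constraint\\
\colrule
Orbit fit \cite{Yan} & S2 positions, velocities and precession & $(-0.669,\,0.445)$\\
Precession, Eq.~\eqref{new} & four stars \cite{GRAVITY24} & $(-0.53,\,0.12)$\\
Pulsar timing \cite{Pulsar} & forecast for Sgr A* & $\sigma_\epsilon\sim10^{-4}$\\
Time delay \cite{Zhu} & Cassini, valid for the Sun only & $\sim10^{-5}$\\
\colrule
Stability, Eq.~\eqref{eps} & thermal surface with absorption $10^{-5}$, $\mu\lesssim10^{-7}$ \cite{CR} & $|\epsilon|\lesssim8.5\times10^{-4}$\\
Stability, Eq.~\eqref{eps} & nonabsorbing thermal surface, $\mu<10^{-14}$ \cite{EHT} & $|\epsilon|\lesssim2.5\times10^{-7}$\\
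Stability, Eq.~\eqref{eps} & nonabsorbing thermal surface, $\mu\lesssim10^{-16}$ \cite{CR} & $|\epsilon|\lesssim2.5\times10^{-8}$\\
Stability, Eq.~\eqref{lbound} & vacuum up to curvature $(10\,{\rm km})^{-2}$ & $|\epsilon|<1.9\times10^{-12}$\\
Stability, Eq.~\eqref{main} & vacuum up to the singularity & $\epsilon=0$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{res} gives the numerical constraints for Sgr A*. For a nonabsorbing thermal surface, Eq.~\eqref{mu} gives $y_*\lesssim10^{-8}$, and Eq.~\eqref{eps} yields
\begin{equation}
|\epsilon|\lesssim2.5\times10^{-8}.
\end{equation}
Values only slightly larger already decay quickly. Let $y_*\leq10^{-8}$, so that $\xi_*>18.42$, and let $\epsilon$ lie in the range of Eq.~\eqref{time} with $|\epsilon|\geq3\times10^{-8}$, so that $\xi_0<18.16$. If $\xi_0\leq14.42$, Eq.~\eqref{time} applies directly. Otherwise choose $a=3$, $b=18.42$ and $k=1/4$. The left-hand side of Eq.~\eqref{cond} is then below $2.7$, and the right-hand side exceeds $3.8$. Equation \eqref{lower} again gives $\Gamma_*^{-1}<18M$. All these configurations have an $e$-folding time below seven minutes, whereas S2 has been tracked for three decades.

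The curvature bound \eqref{lbound} uses no model of the accretion flow. The value $\ell=10$ km corresponds to a curvature about ten times that at the surface of a neutron star. If the vacuum theory remains valid up to that scale outside Sgr A*, then $|\epsilon|<1.9\times10^{-12}$, however the singularity is resolved by an admissible interior. For the complete spacetime, only $\epsilon=0$ survives. Instability in this last case follows qualitatively from Refs.~\cite{BK,JS,CDL}, and what we add is the uniform rate \eqref{time}.

\section{CONCLUSION}

In this paper, we determined when an object with a Buchdahl-inspired exterior can be radially stable. The criterion \eqref{main} is exact, and its violation implies instability for every admissible interior. Once the precession of S2 removes the branch near $\epsilon=2$, it requires $|\epsilon|<3.3/(1+z)$ for a surface with $z\geq330$. For Sgr A* this gives $|\epsilon|\lesssim2.5\times10^{-8}$ for a nonabsorbing thermal surface, and $|\epsilon|<2\times10^{-12}$ if the vacuum extends to a curvature radius of 10 km. A future detection of $\epsilon$ at the level accessible to pulsar timing would thus imply a surface at a redshift of at most a few times $10^4$, or an interior outside our class.

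Section IV uses only the Einstein-frame equations. Equation \eqref{main}, with $\sinh\xi_0=m/|Q|$, therefore applies to any compact object of positive mass surrounded by a canonical massless scalar field. On the weakly charged branch it gives $|Q|/m\leq2y_*[1+O(1/\xi_*)]$, which proves the instability suggested in Ref.~\cite{Thaalba} and fixes its threshold.

The constraints have definite limits. They do not exclude an object whose vacuum exterior ends before $\xi_c$ and which hides the accreted energy. Examples are a perfectly absorbing surface at moderate redshift and the wormholes obtained by gluing two copies of the metric at its throat \cite{WH}. For these, we have no improvement on the precession bound \eqref{new}. Our analysis is also linear and, like the fit of Ref.~\cite{Yan}, neglects rotation. It shows that the excluded static configurations are unstable, but does not decide whether they collapse to a black hole or move to a lower redshift. That question, and the effect of spin, remain open.

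\end{document}
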